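\documentclass[11pt]{amsart}

\usepackage[marginratio=1:1,height=600pt,width=400pt,tmargin=110pt]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{remark}
\newtheorem*{obs}{Remark}

\title[Normal derivatives and the index of limit interfaces]{Normal derivatives and the Morse index of limit interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gaspar's theorem that the rescaled eigenvalues of the linearized Allen--Cahn operator are asymptotically bounded above by the Jacobi eigenvalues of the limit interface, so that Morse index bounds pass to the limit. The interface may be one-sided and may have any multiplicity. In place of the second inner variation formula, we differentiate the equation once in the direction normal to the interface. The Jacobi potential appears as the derivative of a coefficient of the Laplacian, and an integration by parts shows that the other coefficients contribute nothing in the limit.
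\end{abstract}

\maketitle

\section{Introduction}

This note concerns solutions of the \emph{Allen--Cahn equation}
\begin{equation} \label{eq:ac}
	-\e \Delta u + W'(u)/\e=0
\end{equation}
on a closed Riemannian manifold $(M^n,g)$, for small $\e>0$. The potential $W\in C^3(\R)$ is nonnegative, and its only critical points are two nondegenerate minima at $\pm1$, where it vanishes, and a local maximum between them. Solutions are the critical points of the energy
\[E_\e(u)=\int_M \e\frac{|\nabla u|^2}{2}+\frac{W(u)}{\e},\]
and the \emph{Morse index} $m(u)$ of a solution is the index of the quadratic form
\[E_\e''(u)(\phi,\phi)=\int_M \e|\nabla\phi|^2+\frac{W''(u)}{\e}\,\phi^2 .\]

By the work of Hutchinson--Tonegawa \cite{HT}, Tonegawa \cite{T}, Tonegawa--Wickramasekera \cite{TW} and Guaraco \cite{Guaraco}, uniformly bounded solutions with bounded energy and index concentrate, along a subsequence $\e_k\downarrow0$, on a minimal hypersurface $\Gamma$ with integer multiplicities and a small singular set. This is the \emph{limit interface}; see Theorem \ref{thm:conv}. On its regular part $\reg\Gamma=\Gamma\setminus\sing\Gamma$, the second variation of area is
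\[Q_\Gamma(X)=\int_{\reg\Gamma}|\nabla^\perp X|^2-|A_\Gamma|^2|X|^2-\Ric(X,X),\]
where $X$ is a smooth, compactly supported normal vector field and $A_\Gamma$ is the second fundamental form. The Morse index of $\reg\Gamma$ is the index of $Q_\Gamma$.

One would like to compare the spectra of these two forms. For an open set $U\subset\!\subset M\setminus\sing\Gamma$, the Dirichlet eigenvalues of $-\e\Delta+W''(u)/\e$ on $U$ and of the Jacobi operator on $\Gamma\cap U$ are
\begin{equation} \label{eq:minmax}
	\lambda^\e_\ell(U)=\inf_{S}\max_{\phi\in S\setminus 0}\frac{E_\e''(u)(\phi,\phi)}{\int_M\phi^2},
	\qquad
	\lambda_\ell(U)=\inf_{\X}\max_{X\in\X\setminus 0}\frac{Q_\Gamma(X)}{\int_{\Gamma}|X|^2}.
\end{equation}
Here $S$ runs over the $\ell$-dimensional subspaces of $H^1_0(U)$, and $\X$ over the $\ell$-dimensional spaces of smooth, compactly supported normal fields on $\Gamma\cap U$. (If $\Gamma\cap U$ is empty, then $\lambda_\ell(U)=+\infty$.) Le \cite{LeInner,LeEigen} compared these numbers in Euclidean domains, under a multiplicity one or connectedness hypothesis, and Hiesmayr \cite{Hiesmayr} did so for two-sided interfaces in closed manifolds. The general result, which we reprove, is due to Gaspar.

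\begin{theorema}[Gaspar \cite{Gaspar}] \label{thm:a}
Let $M^n$ be a closed Riemannian manifold, $n\geq3$, and let $u_k$ solve \eqref{eq:ac} with $\e=\e_k\downarrow0$. Suppose that
\begin{equation} \label{hyp}
	\limsup_k\sup_M|u_k|\leq c_0,\qquad \limsup_k E_{\e_k}(u_k)\leq E_0,\qquad \limsup_k m(u_k)\leq p
\end{equation}
for some $c_0,E_0>0$ and some integer $p\geq 0$. Then there is a subsequence, with limit interface $\Gamma$, along which the eigenvalues at $u_k$ satisfy
\[\limsup_k\frac{\lambda_\ell^{\e_k}(U)}{\e_k}\leq\lambda_\ell(U)\]
for every open set $U\subset\!\subset M\setminus\sing\Gamma$ and every $\ell\geq1$. Moreover, the Morse index of $\reg\Gamma$ is at most $p$.
\end{theorema}

Two methods have been used for such bounds. Hiesmayr, building on \cite{T}, tests $E_\e''(u)$ with multiples of $|\nabla u|$. He needs $L^2$ curvature bounds for the level sets, weak convergence of their second fundamental forms and an induction on the index. He obtains the spectrum of the scalar Jacobi operator, which is the one above when $\Gamma$ is two-sided. Le and Gaspar test with $\langle Y,\nabla u\rangle$ for a vector field $Y$, and evaluate the result as a \emph{second inner variation}. This means expanding the metric, its inverse and its volume element to second order along the flow of $Y$, passing to the limit in each of the resulting terms, and regrouping them into the second variation of area plus an error, which vanishes for suitable $Y$. The later extensions \cite{LeSternberg,Mantoulidis,MarxKuo,CGM} also use second inner variations, as does every proof of the full Theorem \ref{thm:a} that we know.

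We keep the test functions of Le and Gaspar but evaluate $E_\e''(u)$ on them directly from the equation. If $t$ is a local signed distance to $\Gamma$, then
\[\Delta=\partial_t^2+H\partial_t+\Delta_t,\]
where $H$ and $\Delta_t$ are the mean curvature and the Laplacian of the level sets of $t$. Differentiating \eqref{eq:ac} in $t$ produces the term $(\partial_tH)\,\partial_tu$, and $\partial_tH$ is exactly the potential in $Q_\Gamma$. The derivative of $\Delta_t$ never has to be computed: after an integration by parts, each term it contributes contains a tangential derivative of $u$, and these derivatives carry no energy in the limit. The only result on phase transitions that we quote is the convergence theorem which defines $\Gamma$.

Several ingredients are borrowed. The normalization which removes the multiplicities is Hiesmayr's \cite[\S3.2]{Hiesmayr}, and the final min-max comparison is that of \cite{LeEigen,Gaspar}. Testing a differentiated equation is a classical device, used with $|\nabla u|$ in \cite{SZ,T}. Fermi coordinates are the usual way to see the Jacobi operator when the transition layers are known in detail, as in \cite{PR,dPKW,CM}; here no description of the layers is needed.

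\subsection*{Outline of the paper.} Section \ref{sec:conv} states the convergence theorem and reads off from it the limits of the normal and tangential energies. Section \ref{sec:var} contains the main computation, and Section \ref{sec:thma} deduces Theorem \ref{thm:a}.

\section{Convergence of the normal and tangential energies} \label{sec:conv}

Integrals are taken with respect to Riemannian volume or area unless another measure is shown. Bounded solutions of \eqref{eq:ac} are of class $C^3$ by elliptic regularity. To $u_k$ we associate the varifold
\[V^k(\varphi)=\int_{\{\nabla u_k\neq0\}}\e_k|\nabla u_k|^2\,\varphi\big(x,\nabla u_k(x)^\perp\big),\]
where $\varphi$ is a continuous function on the bundle $G_{n-1}(M)$ of unoriented tangent hyperplanes. Let $\sigma=\int_{-1}^1\sqrt{W/2}$.

\begin{teo}[\cite{HT,T,TW,Guaraco}] \label{thm:conv}
Under the hypotheses of Theorem \ref{thm:a}, a subsequence of $V^k$ converges as varifolds to a limit $V$, and $V/2\sigma$ is stationary and integral. Away from a closed set $\sing\Gamma$ of Hausdorff dimension at most $n-8$, the support $\Gamma$ of $V$ is a smoothly embedded minimal hypersurface.
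\end{teo}

We pass to this subsequence once and for all. By the constancy theorem \cite[Theorem 41.1]{Simon}, the density $\theta>0$ of $V$ is locally constant on $\reg\Gamma$.

Fix an open set $U\subset\!\subset M\setminus\sing\Gamma$ which meets $\Gamma$, and put $\Sigma=\Gamma\cap U$. The normal exponential map of $\Sigma$ sends a neighborhood of the zero section diffeomorphically onto a tubular neighborhood $\T\subset U$ of $\Sigma$, whose width need not be uniform. Let $\pi:\T\to\Sigma$ be the projection. As $\Gamma\cap\T=\Sigma$, varifold convergence says that
\begin{equation} \label{eq:conv}
	V^k(\varphi)\to\int_\Sigma\theta\,\varphi(x,T_x\Sigma)\qquad\mbox{for all }\varphi\in C_c(G_{n-1}(\T)).
\end{equation}

A coordinate patch of $\Sigma$ with a unit normal $\vec n$ gives \emph{Fermi coordinates} $(y,t)\mapsto\exp_y(t\vec n(y))$ on the part of $\T$ above it. In these coordinates $g=dt^2+g_t$, where $g_t$ is the metric on the level set of $t$. On the overlap of two such charts, the functions $t$ agree up to a locally constant sign. Hence \emph{any expression which is unchanged under $t\mapsto-t$, and does not depend on the coordinates $y$, is defined on all of $\T$}, even if $\Sigma$ is one-sided. Examples are $(\partial_tu)^2$ and the tangential gradient $\nabla'u=\nabla u-(\partial_tu)\partial_t$.

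The next lemma is a direct consequence of \eqref{eq:conv}; compare \cite[Proposition 2.2]{Gaspar}.

\begin{lema} \label{lem:conv}
For every $\psi\in C_c(\T)$,
\[\int_\T\psi\,\e_k(\partial_tu_k)^2\to\int_\Sigma\theta\psi
\qquad\mbox{and}\qquad
\int_\T\psi\,\e_k|\nabla'u_k|^2\to0.\]
\end{lema}

\begin{proof}
For $x\in\T$ and a unit vector $\nu\in T_xM$, set $\omega(x,\nu^\perp)=\langle\partial_t,\nu\rangle^2$. This defines a continuous function on $G_{n-1}(\T)$. It satisfies $\omega(x,T_x\Sigma)=1$ for $x\in\Sigma$, and $|\nabla u_k|^2\,\omega(x,\nabla u_k^\perp)=(\partial_tu_k)^2$ wherever $\nabla u_k\neq0$. Apply \eqref{eq:conv} to $\varphi=\psi\omega$ and to $\varphi=\psi(1-\omega)$.
\end{proof}

\section{The second variation along a normal derivative} \label{sec:var}

Since $g=dt^2+g_t$, in Fermi coordinates we have
\[\Delta=\partial_t^2+H\partial_t+\Delta_t,\]
where $H=\Delta t$ and $\Delta_t$ is the Laplacian of $g_t$. As $|\nabla t|=1$, Bochner's formula for $t$ reads $0=|\nabla^2t|^2+\partial_tH+\Ric(\partial_t,\partial_t)$. In particular, $\partial_tH$ is a smooth function on $\T$, and
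\begin{equation} \label{eq:riccati}
	\partial_tH=-|A_\Gamma|^2-\Ric(\vec n,\vec n)\qquad\mbox{on }\Sigma.
\end{equation}

\begin{prop} \label{prop:main}
Let $Y$ be a smooth vector field with compact support $K\subset\T$ which has the form $Y=f\partial_t$ in each Fermi chart. There is a constant $C$, depending only on $g$, $\Sigma$ and $Y$, such that for every $\e>0$ and every solution $u\in C^3(\T)$ of \eqref{eq:ac}, the function $\phi=\langle Y,\nabla u\rangle=f\partial_tu$ satisfies
\[\left|E_\e''(u)(\phi,\phi)-\int_\T\big(|\nabla f|^2+f^2\partial_tH\big)\,\e(\partial_tu)^2\right|\leq C\int_K\e|\nabla u|\,|\nabla'u|.\]
\end{prop}

\begin{proof}
Put $v=\partial_tu$. Differentiating $\e^{-2}W'(u)=\partial_t^2u+H\partial_tu+\Delta_tu$ in $t$ gives
\[\e^{-2}W''(u)\,v=\Delta v+(\partial_tH)\,v+Pu,\qquad P=[\partial_t,\Delta_t].\]
The coefficients of $P$ are the $t$-derivatives of those of $\Delta_t$. Thus $P=a^{ij}\partial_i\partial_j+b^i\partial_i$ with smooth $a^{ij}$ and $b^i$, where $i$ and $j$ are summed over the \emph{tangential} coordinates $y^1,\dots,y^{n-1}$ only. Multiply the differentiated equation by $f^2v$ and add the identity
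\[|\nabla(fv)|^2=|\nabla f|^2v^2-f^2v\Delta v+\Div(f^2v\nabla v).\]
The result is
\[|\nabla\phi|^2+\e^{-2}W''(u)\phi^2=\big(|\nabla f|^2+f^2\partial_tH\big)v^2+f^2v\,Pu+\Div(f^2v\nabla v).\]
Each of $f$, $v$ and $Pu$ changes sign under $t\mapsto-t$. So all the terms here, and the compactly supported $C^1$ vector field $f^2v\nabla v$, are defined on all of $\T$. The divergence integrates to zero, and it remains to prove that
\begin{equation} \label{eq:error}
	\left|\int_\T f^2v\,Pu\right|\leq C\int_K|\nabla u|\,|\nabla'u|.
\end{equation}

A partition of unity writes the integral on the left as a finite sum of integrals
\[\int\big(\alpha^{ij}\,v\,\partial_i\partial_ju+\beta^i\,v\,\partial_iu\big)\,dy\,dt\]
over Fermi charts. The coefficients $\alpha^{ij}$ and $\beta^i$ are smooth, have compact support in the chart, vanish outside $K$, and do not depend on $u$ or $\e$. Since $v=\partial_tu$, the product rule gives
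\[2v\,\partial_i\partial_ju=\partial_i(v\,\partial_ju)+\partial_j(v\,\partial_iu)-\partial_t(\partial_iu\,\partial_ju).\]
Substitute this and integrate by parts, moving the three outer derivatives onto $\alpha^{ij}$. The integrand becomes a linear combination of the products $v\,\partial_iu$ and $\partial_iu\,\partial_ju$, with fixed bounded coefficients supported in $K$. On the supports of these coefficients, each product is at most $C|\nabla u|\,|\nabla'u|$ in absolute value, and $dy\,dt$ is comparable to the Riemannian volume. This proves \eqref{eq:error}.
\end{proof}

\section{Proof of Theorem \ref{thm:a}} \label{sec:thma}

The eigenvalue bound is trivial if $U$ does not meet $\Gamma$, so let $U$, $\Sigma$ and $\T$ be as in Section \ref{sec:conv}. Let $\X$ be an $\ell$-dimensional space of smooth, compactly supported normal fields on $\Sigma$. Choose $\chi\in C_c^\infty(\T)$ equal to $1$ near the supports of a basis of $\X$. For $X\in\X$, written locally as $X=h\vec n$, define
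\[f=\chi\cdot(\theta^{-1/2}h)\circ\pi,\qquad Y=f\partial_t,\qquad \phi_k^X=\langle Y,\nabla u_k\rangle.\]
Reversing $\vec n$ changes the sign of both $f$ and $\partial_t$. Hence $Y$ is a well-defined smooth vector field with compact support $K\subset\T$, and $X\mapsto\phi_k^X$ is a linear map from $\X$ to $H_0^1(U)$. On $\Sigma$ we have $f=\theta^{-1/2}h$ and $\partial_tf=0$. Since $\theta$ is locally constant, this and \eqref{eq:riccati} give, on $\Sigma$,
\[\theta f^2=|X|^2,\qquad \theta\big(|\nabla f|^2+f^2\partial_tH\big)=|\nabla^\perp X|^2-|A_\Gamma|^2|X|^2-\Ric(X,X).\]

By the Cauchy--Schwarz inequality and the second limit in Lemma \ref{lem:conv}, the error in Proposition \ref{prop:main} tends to zero:
\[\int_K\e_k|\nabla u_k|\,|\nabla'u_k|\leq\big(2E_{\e_k}(u_k)\big)^{1/2}\left(\int_K\e_k|\nabla'u_k|^2\right)^{1/2}\to0.\]
The first limit in Lemma \ref{lem:conv}, with $\psi=|\nabla f|^2+f^2\partial_tH$ and with $\psi=f^2$, now yields
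\[E_{\e_k}''(u_k)(\phi_k^X,\phi_k^X)\to Q_\Gamma(X)
\qquad\mbox{and}\qquad
\e_k\int_M(\phi_k^X)^2\to\int_\Sigma|X|^2.\]
These are limits of quadratic forms on the finite-dimensional space $\X$, so they are uniform on the sphere $\{\int_\Sigma|X|^2=1\}$. In particular, for large $k$ the map $X\mapsto\phi^X_k$ is injective, and its image is an admissible space $S$ in \eqref{eq:minmax}. Therefore
\[\frac{\lambda_\ell^{\e_k}(U)}{\e_k}\leq\max_{X\in\X\setminus0}\frac{E_{\e_k}''(u_k)(\phi_k^X,\phi_k^X)}{\e_k\int_M(\phi_k^X)^2}\;\longrightarrow\;\max_{X\in\X\setminus0}\frac{Q_\Gamma(X)}{\int_\Sigma|X|^2}.\]
Taking the infimum over $\X$ gives $\limsup_k\lambda_\ell^{\e_k}(U)/\e_k\leq\lambda_\ell(U)$.

Finally, suppose that $Q_\Gamma$ is negative definite on a $(p+1)$-dimensional space of smooth, compactly supported normal fields on $\reg\Gamma$. Their supports lie in a single open set $U\subset\!\subset M\setminus\sing\Gamma$, and $\lambda_{p+1}(U)<0$. Then $\lambda_{p+1}^{\e_k}(U)<0$ for all large $k$, so $m(u_k)\geq p+1$, contrary to \eqref{hyp}. Thus $\reg\Gamma$ has Morse index at most $p$. \qed

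\begin{obs}
Proposition \ref{prop:main} holds for every smoothly embedded hypersurface $\Sigma$, minimal or not, and its constant is independent of $W$. The potential energy $W(u)/\e$ does not occur in it, which explains why equipartition of energy is not invoked once Theorem \ref{thm:conv} is known.
\end{obs}

\end{document}
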